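\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{tikz-cd}
\usepackage{xspace}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DL}{\mathbb{L}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\Ar}{\mathbf{Ar}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\pf}{\pitchfork}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\htimes}{\mathbin{\hat\times}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Id}{Id}
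\newcommand{\awfs}{\textsc{awfs}\xspace}
\newcommand{\wfs}{\textsc{wfs}\xspace}
\newcommand{\sfpo}{\textsc{sfpo}\xspace}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[From the Frobenius property to Frobenius structures]{From the Frobenius property to Frobenius structures on Algebraic Weak Factorisation Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Woerkom and van den Berg showed that Frobenius structures on an algebraic weak factorisation system correspond to pushforward structures, and that these interpret dependent function types when a Beck--Chevalley condition holds. We extend their equivalence to the underlying weak factorisation system. On a locally presentable, locally cartesian closed category, a cofibrantly generated weak factorisation system has the Frobenius property if and only if it is presented by an algebraic one with a Frobenius structure. The Beck--Chevalley condition cannot be added in general: there is a proper Cisinski model category for which no presentation satisfies it. It can be added, together with stable path objects, for every right proper Cisinski model category which is regular or a localisation of simplicial presheaves. In particular, every presentable locally cartesian closed $\infty$-category arises from an algebraic weak factorisation system of this kind.
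\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the difference between a weak factorisation system (\wfs) and an algebraic weak factorisation system (\awfs), as it shows up in the semantics of dependent function types. In a \wfs, being a left or a right map is a property. In an \awfs \cite{GT,Garner} it is a structure, and the structured maps form two double categories $\DL$ and $\DR$. If we forget the structure and close under retracts we obtain a \wfs, and we say that the \awfs \emph{presents} it. One \wfs usually has many presentations.

A \wfs on a locally cartesian closed category has the \emph{Frobenius property} if pullback along right maps preserves left maps. By adjointness this happens exactly when pushforward along right maps preserves right maps. Van Woerkom and van den Berg \cite{WB} proved an algebraic form of this equivalence: lifts of a pullback functor to $\DL$, called \emph{Frobenius structures}, are in bijection with lifts of the pushforward functor to $\DR$, called \emph{pushforward structures}. They also formulated a Beck--Chevalley condition for these lifts. An \awfs with a Frobenius structure satisfying it is a \emph{$\pi$-\awfs}, and a $\pi$-\awfs with a stable functorial choice of path objects (\sfpo) yields a model of type theory with $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types.

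Their equivalence exchanges one structure for another, and leaves open when either exists. They construct one $\pi$-\awfs, that of split fibrations of groupoids, and name the search for others as a task for the future. The best one could hope for is that the Frobenius property alone suffices, once the presentation is chosen well. We show that this is true for Frobenius structures, false for $\pi$-{\awfs}s in general, and true for $\pi$-{\awfs}s in the usual homotopical settings.

\begin{Main}
Let $(\cL,\cR)$ be a cofibrantly generated \wfs on a locally presentable, locally cartesian closed category.
\begin{enumerate}
\item It has a presentation in which a map admits a Frobenius structure, or equivalently a pushforward structure, if and only if pullback along that map preserves $\cL$. In particular, $(\cL,\cR)$ has the Frobenius property if and only if it is presented by an \awfs with a Frobenius structure \textup{(Theorem~\ref{thm:A})}.
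\item The Frobenius property does not imply that $(\cL,\cR)$ is presented by a $\pi$-\awfs. There is a counterexample given by a proper model structure on a Boolean topos \textup{(Theorem~\ref{thm:B})}.
\item Suppose that $(\cL,\cR)$ consists of the trivial cofibrations and fibrations of a regular Cisinski model category, or of a left Bousfield localisation of an injective model structure on simplicial presheaves. Then it has the Frobenius property if and only if it is presented by a $\pi$-\awfs, and this $\pi$-\awfs can be chosen to have an \sfpo \textup{(Theorem~\ref{thm:C} and Proposition~\ref{prop:orbit})}.
\end{enumerate}
\end{Main}

Parts (2) and (3) have a common source. The Beck--Chevalley condition asks for invariance under automorphisms of structured right maps, and this forces symmetric powers of right maps to preserve left maps under pullback. That fails in the counterexample. In the setting of (3), on the other hand, strict colimits can be computed as homotopy colimits of fixed points, and the fixed points of structured right maps are again right maps. The structures we obtain there are compatible with all squares of $\DR$, and not only with the pullback squares. For this stronger requirement we give a necessary and sufficient condition (Theorem~\ref{thm:criterion}).

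Functorial forms of the Frobenius property go back to van den Berg and Garner \cite{BerG}. They were established for uniform fibrations by Gambino and Sattler \cite{GS} and used to model type theory by Gambino and Larrea \cite{GL}; van den Berg and Faber \cite{BF} give a Frobenius construction for effective fibrations. These arguments transport along an interval or a Moore path in an explicit way. We assume no such description of the fibrations, and use the Frobenius property only as a property. The idea of changing a presentation while keeping the \wfs was used for a different purpose in \cite{GKR}. We also rely on Lurie's elimination of retracts \cite{HTT,MRV}, on Dror Farjoun's method of orbits \cite{DF}, and on Swan's construction of identity types \cite{Swan}. That right proper Cisinski model categories interpret type theory \emph{by some method} is known, through the local universes of Lumsdaine and Warren \cite{LW}. What is new in (3) is the existence of the algebraic structure.

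In Section~\ref{sec:awfs} we recall what we need about {\awfs}s. In Section~\ref{sec:frob} we reduce Frobenius structures to generators and prove (1). Section~\ref{sec:bc} does the same for the Beck--Chevalley condition, and contains the counterexample and the criterion. In Section~\ref{sec:models} we prove (3) and apply it to $\infty$-categories.

\section{Algebraic Weak Factorisation Systems}\label{sec:awfs}

Throughout, $\C$ is a locally presentable and locally cartesian closed category. Smallness refers to a fixed universe, and we use the axiom of choice also for large families. Our notation is that of \cite{WB}; in particular $g.f$ denotes composition.

\subsection{Lifting}

A \emph{category of maps} is a functor $\J\to\Ar(\C)$. We write $\bj$ for an object of $\J$ and $j$ for its underlying map. By the limit or colimit of a diagram in $\J$ we always mean that of the underlying diagram in $\Ar(\C)$. An arrow of $\C/B$ is a pair $(j,b)$ with $b:\cod j\to B$, and $\J/B$ is the category of pairs $(\bj,b)$. The same notation applies to double categories of maps.

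An object of $\J^\pf$ is a map $q$ with a chosen filler for each $\bj\in\J$ and each square $j\to q$, naturally in $\bj$. Its morphisms are the squares preserving the chosen fillers. Limits and pullbacks of such structured maps carry a canonical structure, and their retracts admit one. They also compose: to lift against $q.q'$, lift first against $q$ and then against $q'$. This makes $\J^\pf$ the category of vertical maps of a double category.

An \awfs has double categories $\DL$ and $\DR$ of coalgebras and algebras, with categories of vertical maps $\DL_1$ and $\DR_1$. We use the following facts, for which see \cite[Section~2 and Proposition~20]{BG} and \cite{Bourke}.
\begin{enumerate}
\item[(A1)] An $\DL$-structure on a map is the same as a choice of fillers against all $\DR$-maps which is natural in squares of $\DR$ and compatible with vertical composition. The squares of $\DL$ are those preserving these fillers. The dual statements hold for $\DR$. All of this remains true for the pair $(\DL/B,\DR/B)$ on $\C/B$, by \cite[Section~5.2]{WB}.
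\item[(A2)] There is a factorisation $f=Rf.Lf$ in which $Lf$ is an $\DL$-map and $Rf$ is an $\DR$-map, functorially in $f$.
\item[(A3)] The retract closures $\cL$ and $\cR$ of the maps admitting these structures form a \wfs. Each $\ell\in\cL$ is a retract of $L\ell$, with retraction $(1,R\ell)$, and each $p\in\cR$ is a retract of $Rp$ over $\cod p$.
\end{enumerate}
Structures transport uniquely along isomorphisms of $\Ar(\C)$, so we suppress canonical isomorphisms between pullbacks. By (A1), the colimit of a small diagram in $\DL_1$ lies in $\cL$: the chosen fillers against an $\DR$-map form a cocone.

The \awfs is \emph{generated} by $\J$ if $\DR$ is the double category with vertical maps $\J^\pf$. There is then a canonical functor $\J\to\DL_1$ over $\Ar(\C)$. Every small category of maps generates an \awfs, and this \awfs is accessible \cite{Garner}, \cite[Proposition~16]{BG}. For an accessible \awfs, the categories $\DL_1$ and $\DR_1$ and their forgetful functors are accessible.

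\subsection{Frobenius structures}

We call $f:A\to B$ a \emph{Frobenius map} for a \wfs $(\cL,\cR)$ if $f^*(j,b)$ is a left map for every arrow $(j,b)$ of $\C/B$ with $j\in\cL$. Equivalently, $f_*$ preserves right maps \cite[Section~2.6]{WB}. Frobenius maps are closed under retracts in $\C/B$. Since right maps are stable under pullback, the \wfs has the Frobenius property exactly when every right map is a Frobenius map.

For an \awfs, a \emph{Frobenius structure} on $f$ is a double functor $\bff^*:\DL/B\to\DL/A$ lifting $f^*$, and a \emph{pushforward structure} is a double functor $\bff_*:\DR/A\to\DR/B$ lifting $f_*$. A Frobenius structure for the \awfs is a choice of one for every $\DR$-map. Our starting point is the following.

\begin{Thm}[{\cite[Section~5.3]{WB}}]\label{thm:WB}
Transposing lifting problems and their fillers along $f^*\dashv f_*$ gives a bijection between Frobenius structures and pushforward structures on $f$.
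\end{Thm}

A square $(u,v):\bff\to\bg$ of $\DR$, with $f:A\to B$ and $g:C\to D$, induces a natural transformation $\alpha:u_!f^*\Rightarrow g^*v_!$ with mate $\beta:v^*g_*\Rightarrow f_*u^*$. We say that a Frobenius structure \emph{respects} the square if the component of $\beta$ at every $(\bq,c)\in\DR_1/C$ is a square of $\DR$. The \emph{Beck--Chevalley condition} \cite[Section~6.2]{WB} says that all squares of $\DR$ which are pullbacks are respected.

\begin{Defn}
A Frobenius structure is \emph{natural} if it respects all squares of $\DR$.
\end{Defn}

In particular, an \awfs with a natural Frobenius structure is a $\pi$-\awfs.

\subsection{Accessible categories of maps}

The generators we need will form large categories. We call a category of maps \emph{accessible} if both $\J$ and the functor $\J\to\Ar(\C)$ are accessible. A set of maps, regarded as a discrete category, is an example. Countable coproducts of accessible categories of maps are accessible, because a set of accessible functors has a common index of accessibility \cite[Section~2.19]{AR}. The next lemma uses a standard density argument; compare \cite{BG}.

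\begin{Lemma}\label{lem:acc}
Let $\J$ be an accessible category of maps.
\begin{enumerate}
\item $\J$ generates an accessible \awfs.
\item Let $(\cL,\cR)$ be a \wfs. If the colimit of every small diagram in $\J$ lies in $\cL$, then every map in $\cR$ admits a $\J^\pf$-structure.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $\kappa$ such that $\J$ is $\kappa$-accessible and $\J\to\Ar(\C)$ preserves $\kappa$-filtered colimits. Let $\J_\kappa$ be a skeleton of the $\kappa$-presentable objects. A $\J^\pf$-structure on $q$ is a section of the natural transformation
\[
\C(\cod(-),\dom q)\longrightarrow\Ar(\C)(-,q)
\]
of presheaves on $\J$. Both presheaves send $\kappa$-filtered colimits to limits. Natural transformations between such presheaves extend uniquely from $\J_\kappa$, so restriction is an isomorphism $\J^\pf\cong\J_\kappa^\pf$, and it preserves composition. This proves (1).

For (2), let $q\in\cR$ and let $c$ be the colimit of the small diagram $(\J_\kappa\downarrow q)\to\J$. A filler for the canonical square $c\to q$ is the same as a $\J_\kappa^\pf$-structure on $q$, and one exists because $c\in\cL$.
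\end{proof}

By (A3), the \awfs generated by $\J$ presents $(\cL,\cR)$ exactly when $\cR$ is the class of maps admitting a $\J^\pf$-structure. We then also say that $\J$ presents $(\cL,\cR)$.

\section{The Frobenius equivalence for cofibrantly generated systems}\label{sec:frob}

In this section we add two further terms to the equivalence of Theorem~\ref{thm:WB}. The first is a structure on the generators alone. The second, available for a suitable choice of generators, is a mere property.

\subsection{Generators}

A Frobenius structure has to preserve vertical composition, but on generators no such condition remains. The corresponding reduction for coalgebras of the copointed endofunctor is \cite[Theorem~5.9]{GS}.

\begin{Prop}\label{prop:gen}
Let $(\DL,\DR)$ be generated by $\J$, and let $f:A\to B$. Restriction along $\J\to\DL_1$ is a bijection from Frobenius structures on $f$ to functors $\J/B\to\DL_1/A$ lifting $f^*$.
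\end{Prop}
\begin{proof}
By (A1), such a functor is a choice of fillers for all squares $f^*(j,b)\to(q,a)$ in $\C/A$ which is natural in $(\bj,b)$ and $(\bq,a)$ and compatible with vertical composition in $\DR/A$. After transposition, it is a choice of fillers for all squares $(j,b)\to f_*(q,a)$ in $\C/B$ with the same properties.

A square in $\C$ from $j$ to the underlying map of an arrow of $\C/B$ lies in $\C/B$ for exactly one $b$. So the transposed data equip each $f_*(q,a)$ with a $\J^\pf$-structure, functorially and compatibly with composition. That is, they form a pushforward structure on $f$. The bijection of Theorem~\ref{thm:WB} is given by the same transposition, so the composite of the two bijections is restriction.
\end{proof}

\subsection{Frobenius equivalence}

We use the following result of Lurie \cite[Proposition~A.1.5.12]{HTT}; see also the appendix of \cite{MRV}. Let $\kappa$ be an uncountable regular cardinal, let $\C$ be locally $\kappa$-presentable, and let $(\cL,\cR)$ be generated by maps between $\kappa$-presentable objects. Then every left map is a transfinite composite of pushouts of left maps between $\kappa$-presentable objects. No retracts are needed.

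\begin{Thm}\label{thm:A}
Every cofibrantly generated \wfs $(\cL,\cR)$ on $\C$ is presented by an \awfs, generated by a set, for which the following are equivalent for each map $f$:
\begin{enumerate}
\item $f^*$ preserves left maps;
\item $f_*$ preserves right maps;
\item $f$ admits a Frobenius structure;
\item $f$ admits a pushforward structure.
\end{enumerate}
Consequently, $(\cL,\cR)$ has the Frobenius property if and only if it is presented by an \awfs with a Frobenius structure.
\end{Thm}
\begin{proof}
Take $\kappa$ as above, and let $J$ be a set of representatives of the left maps between $\kappa$-presentable objects. The \awfs $(\DL,\DR)$ generated by $J$ presents $(\cL,\cR)$.

We claim that every left map $\ell$ admits an $\DL$-structure. Write $\ell$ as a transfinite composite of pushouts of maps in $J$. Solve a lifting problem against an $\DR$-map by recursion, using its chosen filler for each cell. By transfinite induction, squares of $\DR$ preserve these solutions. If $d$ is the solution against a composite $\bq.\bq'$, the same induction shows that $q'.d$ is the solution of the induced problem against $\bq$, and that $d$ is the solution against $\bq'$ of the problem with lower side $q'.d$. So (A1) gives the claim.

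We know that (1) is equivalent to (2), and (3) to (4). Assume (1). For each $(j,b)\in J/B$ the map $f^*(j,b)$ is a left map, so we can choose an $\DL$-structure on it. The category $J/B$ is discrete, so these choices form a functor, and Proposition~\ref{prop:gen} gives (3). Conversely, (3) implies (1) in any presentation, because an arrow $(\ell,b)$ with $\ell\in\cL$ is a retract of $(L\ell,b.R\ell)$.

For the last assertion, the Frobenius property allows us to choose a Frobenius structure on every $\DR$-map. Conversely, if some presentation has a Frobenius structure, then each $p\in\cR$ is a retract over $\cod p$ of the Frobenius map $Rp$.
\end{proof}

\begin{Ex}
The freedom to choose the presentation is needed. The injections and surjections in $\Set$ have the Frobenius property and are generated by $\emptyset\to 2$. The \awfs generated by this map factors $\emptyset\to Y$ through $Y^2\times 2$, and a coalgebra structure on $\emptyset\to Y$ is a partition of $Y$ into ordered pairs. The pullback of the generator along a surjection $3\to 2$ therefore has no coalgebra structure, and this \awfs has no Frobenius structure.
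\end{Ex}

\section{The Beck--Chevalley condition}\label{sec:bc}

The choices made in the proof of Theorem~\ref{thm:A} are unrelated to each other. In this section we determine what compatibility the Beck--Chevalley condition requires of them, and show that it cannot always be achieved.

\subsection{Generators}

For categories of maps $\J$ and $\K$, let $\J*\K$ be the category of pairs $(\bj,\bp)$ with $\cod j=\cod p$. Its morphisms are pairs of morphisms with the same codomain component. We make it a category of maps by sending $(\bj,\bp)$ to the pullback $p^*j$, which has codomain $\dom p$. Write $\DR_1^{\mathrm{cart}}$ for the subcategory of $\DR_1$ with all objects and with the pullback squares as morphisms.

\begin{Prop}\label{prop:bcgen}
Let $(\DL,\DR)$ be an \awfs.
\begin{enumerate}
\item A Frobenius structure satisfying the Beck--Chevalley condition induces a functor $\DL_1*\DR_1^{\mathrm{cart}}\to\DL_1$ over $\Ar(\C)$, and a natural one induces a functor $\DL_1*\DR_1\to\DL_1$ over $\Ar(\C)$.
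\item If the \awfs is generated by $\J$, restriction gives a bijection between Frobenius structures satisfying the Beck--Chevalley condition and functors $\J*\DR_1^{\mathrm{cart}}\to\DL_1$ over $\Ar(\C)$. Likewise, natural Frobenius structures correspond to functors $\J*\DR_1\to\DL_1$ over $\Ar(\C)$.
\end{enumerate}
\end{Prop}
\begin{proof}
In (1) put $\J=\DL_1$. In both cases, a square between $\DR$-maps belongs to $\DR$ exactly when it preserves the fillers against $\J$. We first show that a Frobenius structure respects $(u,v):\bff\to\bg$ if and only if
\begin{equation}\label{eq:alpha}
\alpha:\bff^*(\bj,b)\longrightarrow\bg^*(\bj,v.b)
\end{equation}
is a square of $\DL$ for all $(\bj,b)\in\J/B$; compare \cite[Section~6.2]{WB}.

Let $(\bq,c)\in\DR_1/C$. Lifting problems from $(j,b)$ to $v^*g_*(q,c)$ correspond to lifting problems $\theta:g^*(j,v.b)\to(q,c)$ in $\C/C$, and their chosen fillers correspond to those given by $\bg^*(\bj,v.b)$. Composing such a problem with $\beta$ gives the transpose of $\theta.\alpha$, whose chosen filler is given by $\bff^*(\bj,b)$. Hence $\beta$ preserves the fillers against $(\bj,b)$ exactly when $\alpha$ preserves the fillers against $(\bq,c)$. Quantifying over both and using (A1) in $\C/C$ proves the claim.

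Let $\K$ be $\DR_1^{\mathrm{cart}}$ or $\DR_1$. Given a Frobenius structure respecting the squares in $\K$, put $\Phi(\bj,\bp)=\bp^*(\bj,1)$. A morphism $(\bj,\bp)\to(\bj',\bp')$ with codomain component $y$ induces the composite
\[
\bp^*(\bj,1)\xrightarrow{\ \alpha\ }\bp'^*(\bj,y)\longrightarrow\bp'^*(\bj',1)
\]
of two squares of $\DL$. So $\Phi$ is a functor $\J*\K\to\DL_1$, which proves (1).

Conversely, in the situation of (2) let $\Phi$ be given, and put $\bff^*(\bj,b)=\Phi(\bj,b^*\bff)$. This is functorial in $(\bj,b)$, since a morphism of $\J/B$ induces a pullback square between the pullbacks of $\bff$. By Proposition~\ref{prop:gen} it extends uniquely to a Frobenius structure on $\bff$. A square $(u,v):\bff\to\bg$ in $\K$ induces a square $b^*\bff\to(v.b)^*\bg$ in $\K$ over the identity, which $\Phi$ sends to \eqref{eq:alpha}. So the square is respected.

Starting from $\Phi$, the two constructions clearly return $\Phi$. Starting from a Frobenius structure they return it as well, because \eqref{eq:alpha} for the pullback square $b^*\bff\to\bff$ identifies $(b^*\bff)^*(\bj,1)$ with $\bff^*(\bj,b)$.
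\end{proof}

\begin{Rk}
If $J$ is a set, then $J*\DR_1^{\mathrm{cart}}$ is a groupoid. A $\pi$-\awfs structure then amounts to choosing, for each $j\in J$ and each isomorphism class of $\DR$-maps $\bp$ over $\cod j$, an $\DL$-structure on $p^*j$ which is invariant under the automorphisms of $\bp$. So automorphisms are the only thing missing from the proof of Theorem~\ref{thm:A}.
\end{Rk}

\subsection{Symmetric powers}

Some automorphisms exist in every presentation. For a map $p:P\to Y$ and a set $S$, let $p^S$ be the $S$-fold power of $p$ in $\C/Y$. A group $H$ of permutations of $S$ acts on it, and we call the quotient $p^S/H$ a \emph{symmetric power} of $p$.

\begin{Prop}\label{prop:sym}
If $(\cL,\cR)$ is presented by a $\pi$-\awfs, then all symmetric powers of right maps are Frobenius maps.
\end{Prop}
\begin{proof}
Let $p:P\to Y$ be a right map and put $q=(Rp)^S$. Lifting in each coordinate gives $q$ an $\DR$-structure, on which $H$ acts by automorphisms over $Y$. Let $(\ell,b)$ be an arrow of $\C/Y$ with $\ell\in\cL$, and put $b'=b.R\ell$. By Proposition~\ref{prop:bcgen}(1), $H$ acts on the $\DL$-map $q^*(L\ell,b')$ by squares of $\DL$. Its quotient is therefore a left map. Colimits in $\C$ are stable under pullback, so this quotient is $(q/H)^*(L\ell,b')$.

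Now $p^S/H$ is a retract of $q/H$ over $Y$, and $(\ell,b)$ is a retract of $(L\ell,b')$. Hence $(p^S/H)^*(\ell,b)$ is a retract of a left map.
\end{proof}

\subsection{An example of sets with a group action}

Let $G$ be the cyclic group of order six, with subgroups $C_2$ and $C_3$. A $G$-set is \emph{free} if all its stabilisers are trivial. Call a map of $G$-sets
\begin{itemize}
\item a \emph{cofibration} if it is injective;
\item a \emph{weak equivalence} if its domain and codomain are both free or both not free;
\item a \emph{fibration} if it is a split epimorphism, or a surjection with free domain.
\end{itemize}

\begin{Lemma}\label{lem:model}
These classes form a cofibrantly generated, proper model structure.
\end{Lemma}
\begin{proof}
Every injection of $G$-sets has the form $X\to X\sqcup Z$, free $G$-sets are projective, and a $G$-set mapping to a free one is free. By the last fact, an object is free exactly when any given retract of it is. So the three classes are closed under retracts, and two-out-of-three is clear. The trivial fibrations are the split epimorphisms. These form a \wfs with the injections, generated by the maps $\emptyset\to G/K$.

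A trivial cofibration $X\to X\sqcup Z$ lifts against split epimorphisms. If it has a lifting problem against a surjection with free domain, then $X$ is free, so $Z$ is free and a filler exists. A map $X\to Y$ factors as a trivial cofibration followed by a fibration through $X\sqcup(G\times Y)$ if $X$ is free, and through $X\sqcup Y$ otherwise. So we have a model structure. A map is a split epimorphism exactly when it is surjective on the fixed points of every subgroup. Hence the fibrations are detected by lifting against $\emptyset\to G$ and the maps $G/H\to G/H\sqcup G/K$ with $H\neq1$.

All objects are cofibrant, which gives left properness. Let $X\to Y$ be a weak equivalence and $P\to Y$ a fibration. If $P$ is free, then so is $P\times_YX$. If $P$ is not free, then neither $Y$ nor $X$ is free. Moreover $P\to Y$ has a section, which gives a map $X\to P\times_YX$, so $P\times_YX$ is not free. In both cases $P\times_YX\to P$ is a weak equivalence.
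\end{proof}

\begin{Thm}\label{thm:B}
The \wfs of trivial cofibrations and fibrations of Lemma~\ref{lem:model} has the Frobenius property, and is presented by an \awfs with a Frobenius structure. It is not presented by any $\pi$-\awfs.
\end{Thm}
\begin{proof}
The first sentence follows from right properness and Theorem~\ref{thm:A}. For the second, consider
\[
\begin{tikzcd}
& G\sqcup G \ar[d,"p"]\\
G/C_3 \ar[r,"j"'] & G/C_2\sqcup G/C_3\rlap{ ,}
\end{tikzcd}
\]
where $j$ is the inclusion and $p$ is the sum of the quotient maps. Then $j$ is a trivial cofibration and $p$ is a fibration. Let $Q$ be the domain of the symmetric square $p^2/\Sigma_2$. Its elements are the unordered pairs, with repetition allowed, of points in a common fibre of $p$.

Let $t$ generate $C_2$. The pair $\{1,t\}$ in the first copy of $G$ is fixed by $t$, so $Q$ is not free. The stabiliser of a pair lying over $G/C_3$ is contained in $C_3$. An element of order three fixing a pair must fix both of its members, which is impossible in $G$. So the part of $Q$ over $G/C_3$ is free. The pullback of $j$ along $p^2/\Sigma_2$ is therefore not a weak equivalence, and Proposition~\ref{prop:sym} applies.
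\end{proof}

No accessibility assumption was made on the \awfs in this argument.

\subsection{Natural Frobenius structures}

In the positive direction, we obtain natural Frobenius structures by enlarging the generators until they are closed under pullback. If $\J$ and $\K$ are accessible and $\K$ is of the form $\J_0^\pf$, then $\J*\K$ is accessible. Indeed, $\cod:\K\to\C$ is an isofibration, so the limit theorem \cite[Theorem~5.1.6]{MP} applies, and pullbacks commute with sufficiently filtered colimits.

\begin{Lemma}\label{lem:closed}
Let $\J$ be accessible, and suppose there is a functor $\J*\J^\pf\to\J$ over $\Ar(\C)$, up to natural isomorphism. Then the \awfs generated by $\J$ has a natural Frobenius structure.
\end{Lemma}
\begin{proof}
Compose with $\J\to\DL_1$ and apply Proposition~\ref{prop:bcgen}(2).
\end{proof}

\begin{Thm}\label{thm:criterion}
For a \wfs $(\cL,\cR)$ on $\C$ the following are equivalent:
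\begin{enumerate}
\item it is presented by an accessible \awfs with a natural Frobenius structure;
\item it is presented by an accessible category of maps $\J$ such that the colimit of every small diagram in $\J*\J^\pf$ lies in $\cL$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (2) and put $\J'=\J*\J^\pf$. By Lemma~\ref{lem:acc}, every right map admits a $\J'^\pf$-structure. The functor $\bj\mapsto(\bj,\mathbf 1)$ induces a functor $\J'^\pf\to\J^\pf$ over $\Ar(\C)$, so the converse holds too. Thus $\J'$ presents $(\cL,\cR)$. The composite
\[
\J'*\J'^\pf\longrightarrow\J'*\J^\pf\longrightarrow\J',
\]
whose second step is $((\bj,\bp),\bp')\mapsto(\bj,\bp.\bp')$, lies over $\Ar(\C)$ by pasting of pullbacks. Lemma~\ref{lem:closed} gives (1).

Assume (1) and put $\J=\DL_1$. A map with a $\J^\pf$-structure lies in $\cR$, and every map in $\cR$ admits one, as a retract of an $\DR$-map. So $\J$ presents $(\cL,\cR)$. For $\bp\in\J^\pf$, the chosen filler of the square $(1,Rp):Lp\to p$ exhibits $p$ as a retract of $Rp$ over $\cod p$, naturally in $\bp$. Given a small diagram $(\bj_i,\bp_i)$, the map $\colim_i p_i^*j_i$ is therefore a retract of $\colim_i(Rp_i)^*j_i$. By Proposition~\ref{prop:bcgen}(1) the latter is the colimit of a diagram in $\DL_1$, so it lies in $\cL$.
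\end{proof}

\section{Algebraic models of type theory from Cisinski model categories}\label{sec:models}

A \emph{Cisinski model category} is a Grothendieck topos $\E$ with a cofibrantly generated model structure whose cofibrations are the monomorphisms. In this section $(\cL,\cR)$ is its \wfs of trivial cofibrations and fibrations. Cofibrations and trivial fibrations are stable under pullback, so this \wfs has the Frobenius property exactly when $\E$ is right proper. We first isolate a condition which excludes the example of Theorem~\ref{thm:B}. We then construct path objects, and finally choose generators which give both a natural Frobenius structure and an \sfpo.

\subsection{Orbits}

\begin{Defn}
A Cisinski model category $\E$ satisfies the \emph{orbit condition} if the following holds for every small diagram $u:I\to\Ar(\E)$. If $\lim(u.t)$ is a weak equivalence for every functor $t:K\to I$ from a small connected category, then $\colim u$ is a weak equivalence.
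\end{Defn}

A Cisinski model structure on the presheaves on a small category $A$ is \emph{regular} if each presheaf $Z$ is the homotopy colimit of its canonical diagram $A/Z\to\E$ of representables \cite[Section~3.4]{Cis}. The Kan--Quillen model structure is regular. More generally, so is every Cisinski model structure on presheaves on a regular skeletal category, such as the simplex or the cube category \cite[Proposition~8.2.9]{Cis}. The following proof adapts Dror Farjoun's description of diagrams through their orbits \cite{DF}.

\begin{Prop}\label{prop:orbit}
The orbit condition holds in
\begin{enumerate}
\item every regular Cisinski model category;
\item every left Bousfield localisation of the injective model structure on simplicial presheaves on a small simplicial category.
\end{enumerate}
\end{Prop}
\begin{proof}
An \emph{orbit} is a functor $O:I\to\Set$ whose category of elements is connected, or equivalently whose colimit is a point. Every $S:I\to\Set$ is the coproduct of the orbits $S_x$, where $S_x$ is the preimage of $x\in\colim S$. We call these the components of $S$. For a diagram $X:I\to\E$, let $X^O$ be the limit of $X$ over the category of elements of $O$.

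Regard $u$ as a transformation $X\to X'$. Evaluating $X$ and $X'$ at the objects of the indexing category, and in case (2) in each simplicial degree, gives a small family of functors $I\to\Set$. Let $\cO$ be a small full subcategory of $[I,\Set]$ which consists of orbits and contains all their components. A map from an orbit into $S$ picks out an element of $\colim S$, so there is a cocone
\begin{equation}\label{eq:cocone}
X^O\longrightarrow\colim X\qquad(O\in\cO\op),
\end{equation}
natural in $X$. We show that it is a homotopy colimit cocone, and the same argument applies to $X'$. This suffices, since each $X^O\to X'^O$ is a weak equivalence by hypothesis.

For (1), regard \eqref{eq:cocone} first as a cocone in the $\infty$-category $\mathcal P(A)$ of presheaves of spaces. At $a\in A$ we have $X^O(a)=\mathrm{Nat}(O,X(a))$, so the colimit of these sets in spaces is the classifying space of $\cO\downarrow X(a)$. This category is the coproduct of the categories $\cO\downarrow X(a)_x$ for $x\in\colim X(a)$, and each of those has a terminal object. Hence \eqref{eq:cocone} is a colimit cocone in $\mathcal P(A)$.

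Let $\gamma:\E\to\E_\infty$ be the $\infty$-categorical localisation. The $\infty$-category $\E_\infty$ is cocomplete, and its colimits are computed by homotopy colimits \cite[Section~7.9]{Cis2}. Let $\Gamma:\mathcal P(A)\to\E_\infty$ be the colimit-preserving extension of $\gamma|_A$. For a presheaf of sets $Z$ there is a natural map
\[
\Gamma(Z)=\colim_{(a\to Z)\in A/Z}\gamma(a)\longrightarrow\gamma(Z),
\]
and regularity says that it is an equivalence. So $\gamma$ sends \eqref{eq:cocone} to a colimit cocone, as required.

For (2), limits, colimits and homotopy colimits in the injective model structure are all computed objectwise. So \eqref{eq:cocone} is a homotopy colimit cocone there, by case (1) for the Kan--Quillen model structure. It remains one after left Bousfield localisation.
\end{proof}

\subsection{Path objects}

Recall from \cite[Section~8.1]{WB} that an \sfpo consists of a factorisation $\delta_p=\rho(p).r(p)$ of the diagonal $\delta_p:P\to P\times_YP$ of each map $p:P\to Y$, with the following properties. It is functorial in $p$, the functor $\rho$ preserves pullback squares, and $r$ and $\rho$ lift to functors $\DR_1\to\DL_1$ and $\DR_1\to\DR_1$.

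As an interval we use the subobject classifier $\Omega$, with the monomorphisms $\top:1\to\Omega$ and $\partial=[\bot,\top]:2\to\Omega$. For monomorphisms $j:X\to Y$ and $k:C\to D$, the pushout product $j\htimes k$ is the inclusion $X\times D\cup Y\times C\to Y\times D$.

\begin{Lemma}\label{lem:interval}
If $m$ is a monomorphism, then $m\htimes\top$ is a trivial cofibration. If $j$ is a trivial cofibration, then so is $j\htimes\partial$.
\end{Lemma}
\begin{proof}
Since $\Omega$ is injective, every projection $Z\times\Omega\to Z$ is a trivial fibration. Hence every $Z\times\top$ is a trivial cofibration, and so is $j\times\Omega$. For $m:X\to Z$, the map $Z\times\top$ is a pushout of $X\times\top$ followed by $m\htimes\top$. Similarly, $j\times\Omega$ is a pushout of $j\sqcup j$ followed by $j\htimes\partial$. Now use two-out-of-three.
\end{proof}

For $p:P\to Y$ let $\Path(p)=P^\Omega\times_{Y^\Omega}Y$. It comes with the split monomorphism $c:P\to\Path(p)$ of constant paths and the evaluation $e(p):\Path(p)\to P\times_YP$ at the endpoints. Following Swan \cite{Swan}, in the form used in \cite{CCHM}, define
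\[
\Id(p)=\{(\omega,\varphi)\in\Path(p)\times\Omega\mid\varphi\le\chi_c(\omega)\}.
\]
So a map $Z\to\Id(p)$ is a map $\omega:Z\to\Path(p)$ together with a subobject $U\subseteq Z$ on which $\omega$ factors through $c$. Let $\pi(p):\Id(p)\to\Path(p)$ be the projection, and put $r(p)=(c,\top)$ and $\rho(p)=e(p).\pi(p)$. This is a functorial factorisation of the diagonal.

\begin{Lemma}\label{lem:id}
\leavevmode
\begin{enumerate}
\item The functor $\rho$ preserves pullback squares.
\item The functor $r:\Ar(\E)\to\Ar(\E)$ is accessible, preserves small connected limits, and sends all squares to pullback squares between monomorphisms.
\item The map $\pi(p)$ has fillers against monomorphisms which are natural in $p$ and in pullback squares of monomorphisms.
\item If $p$ is a fibration, then $r(p)$ is a trivial cofibration.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The objects $\Path(p)$ and $P\times_YP$ and the subobject $c$ are stable under pullback along maps into $Y$. Hence so is $\Id(p)$.

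(2) The object $\Id(p)$ is the pullback of $\widetilde P\to\widetilde{\Path(p)}\leftarrow\Path(p)\times\Omega$, where the tilde denotes the partial map classifier and the second map restricts $\omega$ to $\varphi$. All of these constructions are accessible. A cone from $Z$ to a connected diagram $\Id(p_i)$ consists of compatible maps $\omega_i$ and a single subobject $U$ on which they are all constant. This is the same as a map $Z\to\Id(\lim p_i)$. Finally, $r(p)$ is the pullback of $\top$ along the projection $\Id(p)\to\Omega$, which is natural in $p$.

(3) A lifting problem against $m:X\to Z$ consists of a map $\omega:Z\to\Path(p)$ and a subobject $U\subseteq X$ on which $\omega$ is constant. As filler we take $\omega$ together with $U$, regarded as a subobject of $Z$. This is natural as claimed.

(4) Evaluation at $\top$ is a map $\Path(p)\to P$ which is a pullback of $P^\Omega\to P\times_YY^\Omega$. It is therefore a trivial fibration, by Lemma~\ref{lem:interval} and transposition. By (3), $\pi(p)$ is a trivial fibration as well. The monomorphism $r(p)$ is a section of their composite.
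\end{proof}

\subsection{The model}

We now assume that $\E$ is right proper. Fix a set $J$ of generating trivial cofibrations and put $\F=J^\pf$. Let $r\F$ be the category $\F$, regarded as a category of maps through $\bp\mapsto r(p)$. If $\J$ is a category of monomorphisms, let $\J\htimes\partial$ be the category $\J$, regarded as a category of maps through $\bj\mapsto j\htimes\partial$.

\begin{Defn}
A category of maps is \emph{admissible} if it is accessible, its morphisms lie over pullback squares, and the limit of each small connected diagram in it is a trivial cofibration.
\end{Defn}

In particular, the objects of an admissible category lie over trivial cofibrations. We will use one fact about toposes. Let $j_i:X_i\to Y_i$ be a diagram of monomorphisms and pullback squares. Its characteristic maps form a cocone $Y_i\to\Omega$. Since colimits are stable under pullback, $\colim j_i$ is the monomorphism classified by the induced map $\colim Y_i\to\Omega$. If the diagram is connected, then $\lim j_i$ is classified by the common composite $\lim Y_i\to Y_i\to\Omega$.

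\begin{Lemma}\label{lem:adm}
The categories $J$ and $r\F$ are admissible. If $\J$ is admissible, then so are $\J*\F$ and $\J\htimes\partial$.
\end{Lemma}
\begin{proof}
A connected diagram in $J$ is constant, so $J$ is admissible. The limit of any diagram $\bp_i$ in $\F$ carries an $\F$-structure, and so is a fibration. For a connected diagram we have $\lim r(p_i)=r(\lim p_i)$, so $r\F$ is admissible by Lemma~\ref{lem:id}(2) and (4).

The category $\J*\F$ is accessible, and its morphisms lie over pullback squares by pasting. For a connected diagram $(\bj_i,\bp_i)$ we have
\[
\lim(p_i^*j_i)=(\lim p_i)^*(\lim j_i).
\]
This is the pullback of a trivial cofibration along a fibration, so it is a trivial cofibration by the Frobenius property.

The functor $-\htimes\partial$ preserves colimits, so $\J\htimes\partial$ is accessible. The map $j\htimes\partial$ is classified by $\chi_j\vee\chi_\partial$. It follows that pullback squares go to pullback squares. For a connected diagram we have $\lim(Y_i\times\Omega)=(\lim Y_i)\times\Omega$, and comparing characteristic maps gives $\lim(j_i\htimes\partial)=(\lim j_i)\htimes\partial$. This is a trivial cofibration by Lemma~\ref{lem:interval}.
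\end{proof}

\begin{Thm}\label{thm:C}
Let $\E$ be a Cisinski model category satisfying the orbit condition. The following are equivalent for its \wfs $(\cL,\cR)$ of trivial cofibrations and fibrations:
\begin{enumerate}
\item it has the Frobenius property, that is, $\E$ is right proper;
\item it is presented by an \awfs with a Frobenius structure;
\item it is presented by a $\pi$-\awfs;
\item it is presented by an accessible \awfs with a natural Frobenius structure and an \sfpo.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (4) implies (3) and (3) implies (2), and (2) implies (1) by Theorem~\ref{thm:A}. Assume (1). Let $\J$ be the coproduct of the countably many categories of maps obtained from $J$ or $r\F$ by a finite, possibly empty, sequence of the operations $-*\F$ and $-\htimes\partial$. Each summand is admissible by Lemma~\ref{lem:adm}. By construction, $\J$ has the four categories
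\[
J,\qquad r\F,\qquad \J*\F,\qquad \J\htimes\partial
\]
as unions of summands. It is accessible, so it generates an accessible \awfs $(\DL,\DR)$. Restriction to $J$ gives a functor $V:\DR_1=\J^\pf\to\F$ over $\Ar(\E)$.

\emph{The \awfs presents $(\cL,\cR)$.} The existence of $V$ shows that every $\DR$-map is a fibration. Conversely, consider a small diagram in one summand of $\J$. Its colimit is a monomorphism, by the fact recalled above. The limit of its restriction to any small connected category is a trivial cofibration, by admissibility. So its colimit is a weak equivalence by the orbit condition, and hence lies in $\cL$. By Lemma~\ref{lem:acc}(2), a fibration admits a lifting structure against each summand, and therefore against $\J$.

\emph{The Frobenius structure.} Apply Lemma~\ref{lem:closed} to the composite $\J*\J^\pf\to\J*\F\hookrightarrow\J$ induced by $V$.

\emph{The path objects.} The functor $r$ lifts to
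\[
\DR_1\xrightarrow{\ V\ }r\F\hookrightarrow\J\longrightarrow\DL_1.
\]
The map $e(p)$ is a pullback of $P^\Omega\to P^2\times_{Y^2}Y^\Omega$, naturally in $p$. A lifting problem $j\to e(p)$ thus gives a lifting problem $j\htimes\partial\to p$, and a filler for the latter gives one for the former. As $\J\htimes\partial\subseteq\J$, this equips $e(p)$ with a $\J^\pf$-structure, functorially in $\bp\in\DR_1$. The category $\J$ consists of monomorphisms and pullback squares, so Lemma~\ref{lem:id}(3) equips $\pi(p)$ with a $\J^\pf$-structure, functorially in $p$. Vertical composition now lifts $\rho$ to a functor $\DR_1\to\DR_1$. Together with Lemma~\ref{lem:id}(1), this gives an \sfpo.
\end{proof}

By \cite[Section~8.1]{WB}, the right adjoint splitting of the comprehension category $\DR_1\to\Ar(\E)$ of this \awfs has strictly stable $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types. This applies to the Kan--Quillen model structure, and to every right proper localisation of an injective model structure on simplicial presheaves. Up to equivalence of $\infty$-categories, the latter exhaust all the cases which could occur.

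\begin{Cor}\label{cor:infty}
An $\infty$-category is presentable and locally cartesian closed if and only if it is the localisation of a Cisinski model category whose trivial cofibrations and fibrations are presented by a $\pi$-\awfs with an \sfpo.
\end{Cor}
\begin{proof}
Gepner and Kock \cite[Theorem~7.10]{GK} show that a presentable locally cartesian closed $\infty$-category is modelled by a right proper left Bousfield localisation of an injective model structure on simplicial presheaves. Proposition~\ref{prop:orbit} and Theorem~\ref{thm:C} apply to this model. Conversely, a Cisinski model category as in the statement is right proper by Theorem~\ref{thm:A}. The localisation of a right proper Cisinski model category is presentable and locally cartesian closed \cite[Section~7]{GK}.
\end{proof}

\section{Conclusion}

For cofibrantly generated systems, the equivalence of \cite{WB} between Frobenius and pushforward structures extends to the Frobenius property itself, provided that the presentation may be chosen. The Beck--Chevalley condition is a further restriction, even up to change of presentation. By Corollary~\ref{cor:infty}, however, for right proper Cisinski model categories it restricts only the choice of model and not the homotopy theory.

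We have not found an intrinsic description of all {\wfs}s presented by a $\pi$-\awfs. Proposition~\ref{prop:sym} gives a necessary condition and Theorem~\ref{thm:criterion} a sufficient one, and we do not know whether either is exact. We also do not know whether Theorem~\ref{thm:A} holds for accessible {\wfs}s which are not cofibrantly generated. Finally, our arguments use choice and change the generators, so they do not decide the question raised in \cite{WB} for the particular \awfs of effective Kan fibrations.

\end{document}
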